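# Wild surfaces, minimal genus and non-archimedean signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds for the genus of surfaces that are topologically embedded in a 4-manifold, with no tameness assumption. For all $g\ge2$ and $N\ge0$ there is a compact smooth 4-manifold, homotopy equivalent to the closed surface of genus $g$, in which the least genus of a homologically essential embedded surface is exactly $g+N$, whether or not wild embeddings are allowed. Likewise, null-homotopic knots in $\#^2S^1\times S^2$ have unbounded wild slice genus. The obstruction is a signature over $\mathbb C[u]((z))$. It is defined because the twisted chain complex of a wild complement becomes finitely dominated and self-dual after completion.

**Contents**

1. Introduction
2. Signatures over a ring of Laurent series
3. Local homology of the complement of a wild surface
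4. Completed chain complexes and intersection forms
5. Signatures as obstructions to wild embeddings
6. Homology classes and knots of large wild genus
7. Shift-spinning and the case of one 1-handle

## 1. Introduction

This paper studies the minimal genus problem for arbitrary topological embeddings. An *embedded surface* in a 4-manifold $M$ will mean the image of a compact oriented surface under a continuous injection. It may be wild at every point. The *wild genus* of a class in $H_2(M)$ is the least genus of a closed embedded surface representing it.

Every knot in $S^3$ bounds an embedded disk in $B^4$, namely its cone, and wild embeddings are much more flexible than cones. So one may ask whether anything is left of the minimal genus problem. Is the wild genus bounded in terms of the homotopy type of $M$ and the class? We show that it is not.

**Theorem 6.2.** *For all $g\ge2$ and $N\ge0$ there is a compact smooth 4-manifold $M$, homotopy equivalent to the closed oriented surface of genus $g$, with the following properties. A generator of $H_2(M)$ is represented by a smooth surface of genus $g+N$. Every closed embedded surface of smaller genus is null-homologous.*

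There is a version for knots, in which the ambient manifold is fixed.

**Theorem 6.3.** *Let $n\ge 2$. For each $N$ there is a null-homotopic knot in $\#^nS^1\times S^2$ that has a Seifert surface of genus $N$ and bounds no embedded surface of smaller genus in $\natural^nS^1\times B^3$.*

The condition $n\ge2$ is sharp. Genus zero always suffices when $n=0$, and genus one when $n=1$ (Proposition 7.1). In general, a non-abelian free quotient of the fundamental group is enough to make the wild genus unbounded.

**Theorem 6.4.** *Let $P$ be a finite connected 2-complex whose fundamental group maps onto a free group of rank two, and let $0\ne\alpha\in H_2(P)$. Then there are compact smooth 4-manifolds homotopy equivalent to $P$ in which $\alpha$ has arbitrarily large wild genus.*

Our examples have non-empty boundary, and our method does not decide the following.

**Question.** Is the wild genus of the generator bounded among compact 4-manifolds homotopy equivalent to the torus?

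### 1.1. Some history

Signatures of cyclic covers give the classical genus bounds of Tristram [T], Rokhlin [R] and Hsiang–Szczarba [HS]. These arguments remove a tubular neighbourhood of the surface. Matsumoto [M1] showed that obstructions survive when cone points are allowed. He found a compact 4-manifold homotopy equivalent to the torus with no piecewise linear spine.

Giffen's shift-spinning construction then produced a *wild* spine in that same manifold; see [M2] and [DV, Chapter 6]. More recently Levine and Lidman [LL] found simply connected manifolds without piecewise linear spines, and Kim and Ruberman [KR] showed that infinitely many of them have topological spines.

Thus the usual obstructions can fail once tameness is dropped. The classical restrictions that remain come from Alexander duality, such as the theorems of Stallings [S] and Casson [C] on lower central series and Milnor's invariants. We know of no earlier lower bound for wild genus that is unbounded within a fixed homotopy type.

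### 1.2. Completed homology of wild complements

Let $F\subset M$ be an embedded surface. Near a point of $F$, the complement has the ordinary homology of a circle, in an inverse-system sense. Let the meridian act by the formal power series $e^{iz}$. Then the same holds modulo $z^k$ for every $k$. We deduce that, near $F$, the twisted chain complex is contractible up to an error divisible by as high a power of $z$ as we wish.

Now twist also by a representation of $\pi_1M$ whose entries have poles in $z$. This enlarges the error by a fixed factor only. Consequently the completed chain complex behaves like that of a compact manifold, and it carries an intersection form. The step from a small error to finiteness is a version of the compact operator argument of non-archimedean analysis [Ki].

### 1.3. Signatures

We regard this form as a Witt class over a field of fractions, modulo unimodular forms, and bound its rank by an ordinary Betti number. This scheme is that of Casson–Gordon [CG] and Cochran–Orr–Teichner [COT, §4].

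To detect the class we use flat bundles with indefinite hermitian forms, whose signatures were studied by Lusztig [L] and Meyer [Me]. Formal deformations of unitary representations appear in the work of Farber and Levine [FL]. Here the meridian is infinitely close to the identity, while other loops are infinitely far from it.

### 1.4. Outline and conventions

Section 2 defines the signature. Sections 3 and 4 construct the intersection form of a wild complement. Section 5 proves the general inequality, and Section 6 applies it. Section 7 treats $S^1\times B^3$.

All 4-manifolds are smooth and oriented. We write $b_2(M,F)=\dim H_2(M,F;\mathbb R)$. "Almost all" means all but finitely many.

## 2. Signatures over a ring of Laurent series

Let $R=\mathbb C[u]((z))$ be the ring of series
$$f=\sum_{j\ge m}p_j(u)z^j,\qquad p_j\in\mathbb C[u].$$
If $p_m\neq0$, we call it the *leading coefficient* and put $|f|=2^{-m}$. The ring $R$ is complete for this ultrametric absolute value. It is the Tate algebra in one variable over $\mathbb C((z))$, and Weierstrass division makes it a principal ideal domain [BGR, §5.2]. Let $Q$ be its field of fractions and let $\mathcal O=\mathbb C[[z]]$. Complex conjugation, fixing $u$ and $z$, is an involution on each of these rings.

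If $f=\bar f\ne0$, its leading coefficient $p$ is a real polynomial. Let $\operatorname{sgn}_\pm f$ be the sign of $p(a)$ as $a\to\pm\infty$. These signs define two orderings of the fixed field of $Q$. In both, $f\bar f$ is positive for $f\neq 0$. So a hermitian form $\lambda$ over $Q$, possibly singular, has two signatures $\operatorname{sign}_\pm\lambda$.

**Definition 2.1.** Put $s(\lambda)=\operatorname{sign}_+\lambda-\operatorname{sign}_-\lambda$. For a form on a finitely generated $R$-module, first tensor with $Q$.

The invariant $s$ is additive and vanishes on metabolic forms. It satisfies $|s(\lambda)|\le2\operatorname{rank}\lambda$.

**Lemma 2.2.** *If $B$ is a hermitian matrix that is invertible over $R$, then $s(B)=0$.*

*Proof.* After multiplying by a power of $z$, we may assume that $B$ has entries in $\mathbb C[u][[z]]$. A unit of $R$ has constant leading coefficient. Hence $\det B=cz^m(1+zf)$ with $c\in\mathbb C^\times$ and $f\in\mathbb C[u][[z]]$.

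Truncate $B$ modulo a high power of $z$. This preserves the shape of the determinant. It also preserves both signatures. Indeed, in a basis that diagonalizes $B$ over $Q$, the leading principal minors change by arbitrarily small amounts and so keep their signs. We may therefore assume that $B$ and $f$ are polynomial in $u$ and $z$.

Choose a polynomial matrix $A$ with $A^*BA$ diagonal and nonsingular. Fix a large real number $a$. For all sufficiently small real $\zeta>0$, the diagonal entries at $(u,z)=(\pm a,\zeta)$ have the signs $\operatorname{sgn}_\pm$. So the complex matrix $B(\pm a,\zeta)$ has signature $\operatorname{sign}_\pm B$.

For small $\zeta$, the determinant $c\zeta^m(1+\zeta f(b,\zeta))$ is nonzero for all $b\in[-a,a]$. The two signatures are therefore equal. ∎

## 3. Local homology of the complement of a wild surface

In this section and the next, $M$ is a compact 4-manifold and $F$ is a closed embedded surface in its interior. We allow $F$ to be disconnected or empty. Put $U=M-F$.

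Alexander duality identifies $H^2(M,U;\mathbb R)$ with $H_2(F;\mathbb R)$. So the coboundary of a class $\varphi\in H^1(U;\mathbb R)$ assigns a real *weight* to each component of $F$. For a smooth surface, the weight is the value of $\varphi$ on a meridian.

**Definition 3.1.** The class $\varphi$ is *admissible* if all its weights are nonzero. We write $\mathcal O_\varphi$ for the local system of free $\mathcal O$-modules of rank one with holonomy $\gamma\mapsto e^{iz\varphi(\gamma)}$.

Fix an admissible $\varphi$.

**Lemma 3.2.** *Let $k\ge1$. Every neighbourhood $B$ of a point $p\in F$ contains a neighbourhood $B'$ of $p$ such that $z$ annihilates the image of*
$$H_*(B'-F;\mathcal O_\varphi/z^k)\longrightarrow H_*(B-F;\mathcal O_\varphi/z^k).$$

*Proof.* We may assume that $B$ is an open ball meeting just one component of $F$, of weight $r$. For open balls $B'\subset B$ containing $p$, Alexander duality gives isomorphisms
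$$\widetilde H_i(B'-F)\cong H_c^{3-i}(F\cap B'),$$
natural under inclusion.

Evaluation on the fundamental class of $F\cap B$ defines a homomorphism $H_1(B-F)\to\mathbb Z$. Represent it by a map $f:B-F\to S^1$. On $B-F$ the class $\varphi$ is $r$ times this homomorphism. So $\mathcal O_\varphi=f^*\mathcal L$ there, where $\mathcal L$ has holonomy $e^{irz}$.

Let $J_*^k(B')$ be the relative homology of the map $f:B'-F\to S^1$, with coefficients in $\mathcal L/z^k$. For $k=1$ the coefficients are constant and $f_*$ is onto. Hence $J^1_{i+1}(B')$ is the kernel of $f_*$ on $H_i(B'-F;\mathbb C)$.

Choose a smaller ball $B''$ and an open disk $D$ in $F$ with
$$F\cap B''\subset D\subset F\cap B'.$$
The map on reduced homology from $B''-F$ to $B'-F$ factors through $H_c^{3-i}(D;\mathbb C)$. This group vanishes for $i\ne1$. For $i=1$ it is detected by the fundamental class. Therefore $J^1_*(B'')\to J^1_*(B')$ is zero.

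Now induct on $k$, using the coefficient sequence
$$0\to\mathcal L/z^{k-1}\xrightarrow{\,z\,}\mathcal L/z^k\to\mathcal L/z\to0.$$
After shrinking $k$ times we obtain a ball $B'$ for which $J^k_*(B')\to J^k_*(B)$ is zero.

Since $r\ne0$, the element $e^{irz}-1$ is $z$ times a unit. So $z$ annihilates $H_*(S^1;\mathcal L/z^k)$. Thus, for any class $c$ in $B'-F$, the class $zc$ comes from $J^k_*(B')$, and it dies in $B-F$. ∎

Give $M$ a Riemannian metric that is a product near the boundary, and cover it by finitely many convex open sets. Choose $\eta>0$ so that every set of diameter at most $10\eta$ lies in one of them.

Choose a locally finite piecewise linear triangulation of $U$ whose simplices have diameter at most $\eta$. We require that their diameters tend to zero as they leave finite subcomplexes. Their distances to $F$ then tend to zero as well.

Call a linear operator $h$ on simplicial chains *shrinking* if the diameter of $\sigma\cup\operatorname{supp}(h\sigma)$ tends to zero as $\sigma$ leaves finite subcomplexes. In that case a given simplex occurs in $h\sigma$ for only finitely many $\sigma$, because it has positive distance from $F$.

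**Proposition 3.3.** *For every $k\geq1$ there are shrinking $\mathcal O$-linear operators $h$ and $e$ on $C_*(U;\mathcal O_\varphi)$, of degrees $1$ and $0$, such that*
$$z^5\sigma=\partial h\sigma+h\partial\sigma+z^ke\sigma$$
*for almost all simplices $\sigma$. We may arrange that $\sigma\cup\operatorname{supp}(h\sigma)$ and $\sigma\cup\operatorname{supp}(e\sigma)$ always have diameter at most $\eta$.*

*Proof.* Work first modulo $z^k$. By Lemma 3.2 and compactness of $F$, for each $\epsilon>0$ there is a $\delta>0$ with the following property. If a cycle $c$ lies within $\delta$ of a point of $F$, then $zc$ bounds within $\epsilon$ of that point. Simplices near $F$ are small, so this also holds for simplicial chains.

Suppose that a shrinking $h$ is defined in degrees less than $i$, and that $z^i=\partial h+h\partial$ on almost all simplices of those degrees. For $i=0$ there is nothing to assume. For almost every $i$-simplex $\sigma$, the chain
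$$c_\sigma=z^i\sigma-h\partial\sigma$$
is a cycle. It lies, together with $\sigma$, in a ball about a point of $F$ whose radius tends to zero. So for almost all $\sigma$ we can choose $b_\sigma$ with $\partial b_\sigma=zc_\sigma$, in such a way that $\sigma\mapsto b_\sigma$ is shrinking.

Replace $h$ by $zh$ in lower degrees. Put $h\sigma=b_\sigma$ where $b_\sigma$ is defined, and $h\sigma=0$ otherwise. This gives the inductive statement for $i+1$. At $i=5$ all degrees are covered.

Lift $h$ to $\mathcal O$ without enlarging supports. For almost all $\sigma$, the chain $(z^5-\partial h-h\partial)\sigma$ is divisible by $z^k$. Let $e\sigma$ be the quotient.

Finally, set $h$ and $e$ equal to zero on the finitely many simplices where they are undefined or violate the diameter bound. By local finiteness this affects only finitely many of the equations. ∎

The exponent $5$ does not depend on $k$. This is essential in what follows.

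## 4. Completed chain complexes and intersection forms

Let $E$ be a local system on $M$ of free $R$-modules of rank $d$, with a flat unimodular hermitian form. We call it a *hermitian system*. Then $L=E\otimes_{\mathcal O}\mathcal O_\varphi$ is a hermitian system on $U$.

Choose a flat basis of $E$ over each set of our finite cover. For each simplex, choose one of these sets containing it, and a generator of $\mathcal O_\varphi$ over it. The fibre of $L$ over the simplex is then $R^d$, with the maximum norm. Other choices give uniformly equivalent norms.

The operators of Proposition 3.3 induce operators on $C_*(U;L)$, by parallel transport of $E$ along short geodesics. The identity of that proposition persists, since each instance of it takes place in a single convex set. The original matrix entries lie in $\mathcal O$, the norm is ultrametric, and $E$ has only finitely many transition matrices. Hence:

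> The induced operators $h$ and $e$, and their transposes, have norms bounded by a constant independent of $k$.

**Definition 4.1.** Let $\widehat C_*(U)$ be the complex of infinite chains with coefficients in $L$ that tend to zero. Let $C_b^*(U)$ be the complex of bounded cochains with coefficients in $L$. Let $C_0^*(U)\subset C_b^*(U)$ consist of the cochains that tend to zero. If $A$ is a union of components of $\partial M$, the relative complexes consist of the cochains that vanish on $A$.

These complexes are complete in the supremum norm. The hermitian form identifies $C_b^*(U)$, conjugate-linearly, with the bounded $R$-linear functionals on $\widehat C_*(U)$.

**Proposition 4.2.**

(a) *The inclusion $C_0^*(U,A)\to C_b^*(U,A)$ induces an isomorphism on cohomology.*

(b) *The modules $H_i(\widehat C_*(U))$ and $H^i(C_b^*(U))$ are finitely generated. Evaluation is a perfect pairing between their torsion-free quotients.*

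*Proof.* Put $H=z^{-5}h$ and $T=z^{k-5}e$. Choose $k$ so large that $T$ and its transpose have norm less than one. On $\widehat C_*(U)$ we have
$$1-T=\partial H+H\partial+\Phi,\tag{1}$$
where $\Phi$ vanishes on almost all simplices.

(a) The transposes of $H$ and $T$ preserve $C_0^*$, because $h$ and $e$ are shrinking. The transpose of $\Phi$ takes finitely supported values. So on the complete normed complex $C_b^*/C_0^*$, the transpose of $1-T$ is a null-homotopic chain map. It is also invertible, by the geometric series. The quotient is therefore acyclic. Since $A$ is a finite complex, the quotient does not depend on $A$.

(b) Call an operator *finite* if it is a finite sum of operators $x\mapsto f(x)v$, with $f$ a bounded functional. Finite operators form a two-sided ideal among the bounded operators, and $\Phi$ is finite.

By (1), the invertible operator $1-T$ commutes with $\partial$ modulo this ideal. So, with $H'=H(1-T)^{-1}$, the chain map
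$$\Psi=1-\partial H'-H'\partial$$
is finite.

Write $\Psi$ as a finite sum as above, with the vectors $v$ homogeneous. These vectors and their boundaries span a finitely generated subcomplex $D_*$. It is torsion-free, hence free. The map $\Psi$ factors through bounded chain maps
$$\widehat C_*(U)\longrightarrow D_*\longrightarrow\widehat C_*(U),$$
and it is boundedly homotopic to the identity.

Thus the homology, the cohomology and the evaluation map are retracts of those of $D_*$. For $D_*$ the assertions follow from the universal coefficient theorem over a principal ideal domain. ∎

Write $\mathcal H^*(U,A)$ for the cohomology in (a). It is finitely generated, by (b) and the exact sequence of the pair. If $F$ is empty, it is ordinary twisted cohomology.

Order the vertices. Using the hermitian form on $L$, take the cup product of a cochain in $C^2_0(U,\partial M)$ with one in $C^2_0(U)$, and sum over the oriented 4-simplices. The sum converges.

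The Leibniz rule, Stokes' formula and Steenrod's cup-one identity hold for finitely supported cochains. They extend to $C_0^*$ by continuity. We obtain a sesquilinear pairing
$$\mathcal H^2(U,\partial M)\times\mathcal H^2(U)\longrightarrow R,\tag{2}$$
and from it a hermitian form $\lambda(M,F)$ on $\mathcal H^2(U,\partial M)$.

**Proposition 4.3.** *The pairing (2) is perfect on torsion-free quotients. In particular, if $H^*(\partial M;L)=0$, then $\lambda(M,F)$ is unimodular modulo torsion.*

*Proof.* Cap product with the fundamental cycle is a chain equivalence
$$C_c^*(U,\partial M;L)\longrightarrow C_{4-*}(U;L)$$
from finitely supported cochains to finite chains.

The classical proof by dual cells and acyclic carriers (see [Mu, Chapter 8]) gives an inverse and homotopies that move each simplex across a bounded number of stars. Their matrix entries are integer combinations of parallel transports along edge paths of bounded length. Since the norm is ultrametric, all these operators are bounded.

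They therefore extend to a chain equivalence $C_0^*(U,\partial M)\simeq\widehat C_{4-*}(U)$. Under it, (2) becomes evaluation. Now apply Proposition 4.2. ∎

It remains to bound the rank of the form.

**Definition 4.4.** The system $E$ is *pointed* if $E/uE$, a local system over $\mathbb C((z))$, contains a flat $\mathcal O$-lattice whose reduction modulo $z$ is a constant system.

**Proposition 4.5.** *If $E$ is pointed, then*
$$\operatorname{rank}_R\mathcal H^2(U,A)\le d\cdot\dim H^2(U,A;\mathbb C).$$

*Proof.* The lattice gives a flat lattice $L^\circ\subset L/uL$ with $L^\circ/zL^\circ=\mathbb C^d$. The bounded cochains with values in $L/uL$ form the complex $C^*(U,A;L^\circ)[z^{-1}]$. Multiplication by $u$ preserves norms, so there is an exact sequence
$$0\to C_b^*(U,A)\xrightarrow{\,u\,}C_b^*(U,A)\to C^*(U,A;L^\circ)[z^{-1}]\to0.$$
Hence $\mathcal H^2/u\mathcal H^2$ embeds in $H^2(U,A;L^\circ)[z^{-1}]$. As $\mathcal H^2$ is finitely generated, its rank is at most the dimension of this vector space.

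Choose cocycles $c_1,\dots,c_m$ with values in $L^\circ$ whose reductions form a basis for the image of $H^2(U,A;L^\circ)$ in $H^2(U,A;\mathbb C^d)$. Every cocycle with values in $L^\circ$ has the form
$$\sum a_jc_j+\delta b+zc',$$
where $a_j\in\mathbb C$ and $c'$ is another such cocycle. Iterate, and sum the resulting $z$-adically convergent series. This shows that the $c_j$ generate $H^2(U,A;L^\circ)$ over $\mathcal O$. Since $m\le d\cdot\dim H^2(U,A;\mathbb C)$, the bound follows. ∎

For $A=\partial M$, duality gives $H_2(U,\partial M)\cong H^2(M,F)$. So
$$\operatorname{rank}_R\mathcal H^2(U,\partial M)\le d\cdot b_2(M,F).\tag{3}$$

## 5. Signatures as obstructions to wild embeddings

Let $M$ be a compact connected 4-manifold with non-empty boundary $Y$. Let $E$ be a pointed hermitian system of rank $d$ on $M$. Let $S\subset\operatorname{int}M$ be a smooth closed oriented surface, and suppose that $\varphi_S\in H^1(M-S;\mathbb R)$ has all weights equal to one.

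Let $X$ be the compact exterior of $S$. Write $\lambda_X$ for its ordinary intersection form with coefficients in $E\otimes\mathcal O_{\varphi_S}$.

**Theorem 5.1.** *Let $F\subset M$ be a closed embedded surface with $[F]=\kappa[S]$ in $H_2(M;\mathbb R)$, where $\kappa\neq0$. Then*
$$|s(\lambda_X)|\le 2d\cdot b_2(M,F).$$

*Proof.* Use a collar to move $F$ into the interior, and put $U=M-F$.

*Coefficients.* Let $\xi\in H^2(M,U;\mathbb R)$ be dual to $\kappa^{-1}[F]$. Its image in $H^2(M,Y;\mathbb R)$ is dual to $[S]$, so that image equals $\delta(\varphi_S|_Y)$.

It follows that $\xi$ dies in $H^2(M;\mathbb R)$, so $\xi=\delta\varphi$ for some $\varphi\in H^1(U;\mathbb R)$. It also follows that $\varphi|_Y-\varphi_S|_Y$ extends over $M$. After subtracting such an extension, we have $\varphi|_Y=\varphi_S|_Y$. All weights of $\varphi$ equal $\kappa^{-1}$, so $\varphi$ is admissible.

*Gluing.* Form $Z=M\cup_Y(-X)$, which contains $F$. The system $E$ extends over $Z$. By Mayer–Vietoris, $\varphi$ and $\varphi_S$ are restrictions of an admissible class on $Z-F$. Let $L$ be the resulting system, and triangulate $Z-F$ with $Y$ as a subcomplex.

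The boundary $\partial Z$ is a circle bundle over $S$. The holonomy of $L$ along a fibre is the scalar $e^{iz}$, and $e^{iz}-1$ is a unit of $R$. So $H^*(\partial Z;L)=0$. By Proposition 4.3 and Lemma 2.2,
$$s(\lambda(Z,F))=0.\tag{4}$$

*Additivity.* We repeat the proof of Novikov additivity. Tensor all cohomology groups with $Q$. The space
$$W=\mathcal H^2(Z-F,\partial Z)=\mathcal H^2(Z-F)$$
carries a nonsingular form. Let $W_1$ and $W_2$ be the images in $W$ of $\mathcal H^2(U,Y)$ and $H^2(X,\partial X;L)$ under extension by zero. The form on $W$ pulls back to $\lambda(M,F)$ and to $-\lambda_X$ respectively.

By Proposition 4.3 for $(M,F)$, the space $W_1^\perp$ is the kernel of the restriction $W\to\mathcal H^2(U)$. By exactness, this kernel is the image of $H^2(X,Y;L)$. That group equals $H^2(X,\partial X;L)$, because $\partial Z$ is acyclic. Hence $W_1^\perp=W_2$.

It follows that $W_0=W_1\cap W_2$ is the radical of both subspaces, and that $W$ is Witt equivalent to
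$$W_0^\perp/W_0=W_1/W_0\oplus W_2/W_0.$$
Together with (4), this gives $s(\lambda_X)=s(\lambda(M,F))$. The theorem now follows from (3). ∎

## 6. Homology classes and knots of large wild genus

We first give the representation, then the manifolds.

Put $t=e^{iz}$, and give $R^2$ the hermitian form with matrix $\Omega=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Define a representation of the free group $\langle x,y\rangle$ by
$$\rho(x)=t\begin{pmatrix}1&-iuz^{-3}\\0&1\end{pmatrix},\qquad \rho(y)=t\begin{pmatrix}1&0\\-iuz^{-3}&1\end{pmatrix}.$$
Both matrices preserve $\Omega$. At $u=0$ they are congruent to the identity modulo $z$. So every hermitian system pulled back from $\rho$ is pointed.

For $w=x+x^{-1}+y+y^{-1}$ we have
$$\rho(w)=4\cos z\cdot I+2uz^{-3}\sin z\cdot\Omega.$$
Since $(1-t)(1-\bar t)=2-2\cos z$, it follows that
$$(1-t)(1-\bar t)\,\Omega\rho(w)=2uI+O(z).\tag{5}$$
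Here $O(z)$ denotes a matrix with entries in $z\,\mathbb C[u][[z]]$.

Let $V$ be a compact connected 4-manifold with connected boundary. Let $G\subset\partial V$ be a Seifert surface of a knot.

- Write $M(G)$ for the result of attaching a 2-handle to $V$ along $\partial G$, with the framing given by $G$.
- Cap off $G$ in $\partial M(G)$ and push it into the interior. Call the resulting smooth surface $S(G)$.

Intersection with the trace of the push defines a class $\varphi_{S(G)}$ of weight one.

Fix such a surface $G_0$, and put $M_0=M(G_0)$ and $S_0=S(G_0)$. Assume that there is a homomorphism
$$\theta:\pi_1M_0\to\langle x,y\rangle$$
whose restriction to $\pi_1\partial V$ is onto. We construct a surface $G_N$ in two steps.

1. Inside a small 3-ball, take the boundary connected sum of $G_0$ with a standard surface $G'$ of genus $N$. View $G'$ as a disk with $2N$ bands, with core curves $a_1,\dots,a_{2N}$.
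2. Push a finger of each band along a loop that $\theta$ sends to $x$, and pass it through the same band. Do the same for $y$. Give all these crossing changes the same sign.

The second step is a homotopy of the surface. So $\partial G_N$ is homotopic to $\partial G_0$, and $G'$ remains $\pi_1$-trivial in $\partial V$.

Put $M_N=M(G_N)$ and $S_N=S(G_N)$. There is a homotopy equivalence $M_N\simeq M_0$ that is the identity on $V$. Under it, the inclusion of $S_N$ collapses $N$ handles and then includes $S_0$. Thus, with $b=b_2(M_0,S_0)$,
$$b_2(M_N,S_N)=b+2N.$$

**Proposition 6.1.** *If a closed embedded surface $F\subset M_N$ represents a nonzero multiple of $[S_N]$, then $b_2(M_N,F)\ge 2N-b$.*

*Proof.* Let $E$ be the system given by $\rho\theta$, and let $X$ be the exterior of $S_N$. We compute part of $\lambda_X$. The computation is a twisted version of the classical one for a pushed-in Seifert surface [KT].

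*Disks.* Each $a_i$ bounds a singular disk $D_i$ in a collar of $\partial V$. It consists of the trace of the homotopy undoing step 2, followed by a disk over the small ball. The normal push-off $a_j^+$ bounds a similar disk $D_j^+$.

When a band passes through itself along a loop $\gamma$, its core crosses its push-off twice. The two crossings have the same sign, and their group elements are $\gamma$ and $\gamma^{-1}$. All other intersections occur over the small ball. So, after applying $\theta$, the equivariant intersection numbers of these disks are
$$\ell_{ij}=n_{ij}+\varepsilon\,\delta_{ij}\,w,$$
where $n_{ij}\in\mathbb Z$ and $\varepsilon=\pm1$ is independent of $i$.

*Cycles.* Near the curves $a_i$, the manifold is the product of $G'$ with a half-plane. The surface $S_N$ is $G'\times\{p\}$. The trace of the push is the product of $G'$ with a segment from $p$ to the edge of the half-plane. Let $c$ be a circle around $p$. Let $\beta$ be an arc that runs from $c$ away from the edge and misses the segment.

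Trivialize $E$ along $G'$, and let $v\in R^2$. Cut the torus $a_i\times c$ open at the foot of $\beta$, and give it the coefficient $v$. The holonomy around $c$ is $t$, so this chain has boundary $\pm(1-t)a_iv$. Cancel that boundary using $(1-t)v$ times the union of $a_i\times\beta$ and a copy of $D_i$ placed deeper than $S_N$. This gives a twisted cycle $Z_i(v)$ in $X$.

*Intersections.* To intersect $Z_i(v)$ with $Z_j(v')$, build the second cycle from a smaller circle $c'$, a parallel arc $\beta'$ that crosses $c$ once, and $D_j^+$. Take the two curves transverse in $G'$. There are two kinds of intersection.

- The points of $(a_i\times c)\cap(a_j\times\beta')$ each contribute $(1-t)\langle v,v'\rangle$, up to sign and a power of $t$.
- The disks contribute the form with matrix $\pm(1-t)(1-\bar t)\Omega\rho(\ell_{ij})$, with one overall sign.

Let $v$ and $v'$ run over the standard basis of $R^2$. By (5), the resulting $4N$ cycles have Gram matrix
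$$\pm2uI_{4N}+O(z).$$
Its leading principal minors have leading coefficients $(\pm2u)^j$. It is therefore positive definite for one of our orderings and negative definite for the other.

*Conclusion.* The circle bundle in $\partial X$ is acyclic. So Proposition 4.5, applied to $X$ with the empty surface and $A=\partial M_N$, shows that $\lambda_X$ has rank at most
$$2\,b_2(M_N,S_N)=4N+2b.$$
The orthogonal complement of our definite subspace thus has rank at most $2b$. Hence $|s(\lambda_X)|\ge8N-4b$. Theorem 5.1 with $d=2$ gives
$$4\,b_2(M_N,F)\ge8N-4b.\qquad∎$$

**Theorem 6.2.** *For all $g\ge2$ and $N\ge0$ there is a compact smooth 4-manifold $M$, homotopy equivalent to the closed oriented surface of genus $g$, with the following properties. A generator of $H_2(M)$ is represented by a smooth surface of genus $g+N$. Every closed embedded surface of smaller genus is null-homologous.*

*Proof.* Let $\Sigma$ be the surface of genus $g$ with one boundary circle. Take $V=\Sigma\times D^2$ and $G_0=\Sigma\times\{1\}$. Then $S_0\to M_0$ is a homotopy equivalence, so $b=0$.

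Write $\pi_1M_0=\langle x_i,y_i\mid\prod[x_i,y_i]\rangle$. Let $\theta$ send $x_1$ to $x$, $x_2$ to $y$, and the other generators to $1$. Put $M=M_N$. The surface $S_N$ has genus $g+N$ and generates $H_2(M)$.

Let $F\subset M$ be a connected closed embedded surface with $[F]\ne0$. It maps with nonzero degree to the closed surface of genus $g$, so it is onto in real homology. Hence
$$b_2(M,F)=2\operatorname{genus}(F)-2g.$$
By Proposition 6.1 this is at least $2N$. ∎

**Theorem 6.3.** *Let $n\ge 2$. For each $N$ there is a null-homotopic knot in $\#^nS^1\times S^2$ that has a Seifert surface of genus $N$ and bounds no embedded surface of smaller genus in $\natural^nS^1\times B^3$.*

*Proof.* Take $V=\natural^nS^1\times B^3$, and let $G_0$ be a disk. Then $\pi_1M_0$ is free of rank $n$, so $\theta$ exists. Also $b=0$. The knot $\partial G_N$ is null-homotopic, and $G_N$ has genus $N$.

Suppose that $\partial G_N$ bounds an embedded surface of genus $m$ in $V$. Adding the core of the 2-handle gives a closed embedded surface $F\subset M_N$. Since $H_2(V)=0$, we have $[F]=\pm[S_N]$. Therefore
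$$2m\ge b_2(M_N,F)\ge2N.\qquad∎$$

**Theorem 6.4.** *Let $P$ be a finite connected 2-complex whose fundamental group maps onto a free group of rank two, and let $0\ne\alpha\in H_2(P)$. Then there are compact smooth 4-manifolds homotopy equivalent to $P$ in which $\alpha$ has arbitrarily large wild genus.*

*Proof.* Choose a 4-dimensional handlebody homotopy equivalent to $P$, with one 0-handle and no handles of index above two. After handle slides, $\alpha$ is a multiple of the class of a single 2-handle. Its attaching circle is null-homologous in the boundary of the 1-handlebody. Let $G_0$ be a Seifert surface for it there.

Since $G_0$ is a thickened graph, the other attaching circles can be homotoped off it. Do so, and give our circle the framing of $G_0$. Neither change affects the homotopy type.

Let $V$ be the union of all the other handles. Then $\partial V$ is connected and $\pi_1\partial V\to\pi_1M_0$ is onto, so $\theta$ exists. If $F\subset M_N$ represents $\alpha$, Proposition 6.1 gives
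$$b_1(F)+b_2(P)\ge b_2(M_N,F)\ge2N-b.$$
Here $b$ does not depend on $N$. ∎

## 7. Shift-spinning and the case of one 1-handle

We finish by showing that Theorem 6.3 fails for $n=1$. The construction is Giffen's shift-spinning (see [M2] and [DV, Chapter 6]), written in coordinates.

**Proposition 7.1.** *Every null-homologous knot in $S^1\times S^2$ bounds an embedded surface of genus one in $S^1\times B^3$.*

*Proof.* An oriented band move turns the knot into a two-component link whose components have degrees $1$ and $-1$ over $S^1=\mathbb R/\mathbb Z$. The trace of the move is a pair of pants in a collar. It is enough to show that such a link bounds an embedded annulus.

Ignoring orientations, parametrize each component as
$$\vartheta\longmapsto(\vartheta+f(\vartheta),\,p(\vartheta)),$$
with $f:S^1\to\mathbb R$ and $p:S^1\to S^2$. Consider the map
$$(\vartheta,r)\longmapsto\big(\vartheta+f(\vartheta)+r,\ e^{-r}p(\vartheta)\big),\qquad r\ge0.$$
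At each level $r$ we see a rotated and shrunken copy of the link. So the two half-open annuli are embedded and disjoint.

The substitution $r'=r+f(\vartheta)$, $\tau=\vartheta+r'$ is a homeomorphism of $S^1\times\mathbb R$. In the coordinates $(\tau,r')$, the first component of our map is $\tau$. The second tends uniformly to zero as $r'\to\infty$. So the map extends to an embedding of a closed annulus, sending the circle $r'=\infty$ homeomorphically onto $S^1\times\{0\}$.

The two closed annuli meet exactly along this circle, so their union is an annulus. Its oriented boundary curves have opposite degrees, as required. ∎
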